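\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\hh}{\mathbf{hh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BB}{Bar}

\title[Hochschild cohomology of $\GL_2$ by restriction]{Hochschild cohomology of polynomial representations of $\GL_2$, by restriction to a zigzag algebra}
\author{Claude}
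\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of the Hochschild cohomology algebra of a block of polynomial representations of $\GL_2$ with $p^l$ simple modules, in characteristic $p>2$. The answer has the form found by Miemietz and Turner: it is built from $l$ copies of one trigraded algebra. Their description of that algebra has to be corrected, since for $l\geq2$ it gives too large a dimension. The corrected algebra has a monomial basis, and its product is read off from the Hochschild cohomology of a zigzag algebra.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{5pt}

\section{Introduction.}

The Hochschild cohomology $\HH(A)$ of a finite dimensional algebra $A$ is the algebra of self-extensions of the regular bimodule. It is super-commutative and depends only on the derived category of $A$. In examples, its product is usually harder to find than its dimension. One way to find the product without handling cocycles is to compare $\HH(A)$ with an algebra that is already known, such as $\HH(eAe)$ for a suitable idempotent $e$.

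This article applies that method to polynomial representations of $\GL_2(F)$, where $F$ is algebraically closed of characteristic $p>2$. Write $\hh_l$ for the Hochschild cohomology of a block with $p^l$ simple modules. The main theorem of Miemietz and Turner \cite[Theorem 1]{MT} states that
$$\hh_l\cong\fO_F\fO_{\bfPi}^l(F[z,z^{-1}]),$$
for an operator $\fO$ recalled below and an explicit algebra $\bfPi$. Their argument uses $2$-functors on dg algebras, Koszul duality, and a case by case determination of the products in $\bfPi$.

\emph{We do not prove that statement as printed, because it is false for $l\geq2$.} For $p=3$ and $l=2$ its right hand side has dimension $73$, whereas $\hh_2$ has dimension $65$. We prove the same formula with a corrected algebra $\bfR$ in place of $\bfPi$, as an isomorphism of graded algebras, for every $p>2$ and every $l$ (Theorem \ref{main}). We then deduce the failure of the printed version (Theorem \ref{printed}).

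The proof uses no result of \cite{MT}. Beyond standard homological algebra, its one input is the description of the blocks in \cite{MT1,MT2}, on which \cite{MT} also rests. Several of the ideas have earlier sources. The recursive form of the answer is due to Miemietz and Turner. Inducing tilting complexes to trivial extensions is due to Rickard \cite{R1}. The splitting of the Hochschild complex of a square zero extension, and its use together with a long exact sequence, come from Cibils, Marcos, Redondo and Solotar \cite{CMRS}. The Hochschild cohomology of the zigzag algebra is known \cite{EH,SW}; for its grading we follow the route taken in \cite{EL}. Fang and Miyachi \cite{FM} compare $\HH(A)$ with $\HH(eAe)$ in a range of degrees. Finally, the sequence \eqref{four} below reflects the description of a Serre functor as an inverse $\mathbb P$-twist, proved in characteristic zero by Bonfert and Cipriani \cite{BC}.

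\section{The answer.}

Let $E$ be the commutative algebra whose basis consists of symbols $s_1,\dots,s_{p-2}$ and the monomials $x^a\partial^\epsilon y^b$ for which
$$0\leq a<p,\qquad \epsilon\in\{0,1\},\qquad b\geq0,\qquad r:=\frac{b+\epsilon-a}{p-1}\in\mathbb Z .$$
Monomials multiply as in $F[x,\partial,y]/(x^p,\partial^2)$, and each $s_i$ annihilates every basis element except $1$. Put
$$\bfR=E[u]\oplus Fs_0,$$
where $u$ is a polynomial variable and $s_0$ annihilates every basis element of $\bfR$ except $1$. The algebra $\bfR$ has three gradings:
$$\begin{array}{l|ccc}
 & m & n & k\\ \hline
x^a\partial^\epsilon y^bu^h & r+h & r+b & 2b+\epsilon\\
s_iu^h\quad(1\leq i\leq p-2) & h-1 & -1 & 0\\
s_0 & -1&-1&0
\end{array}$$
We write $\bfR_m$ and $\bfR_{m,n}$ for the homogeneous components. Each $\bfR_m$ is finite dimensional, and is zero for $m<-1$. The gradings of \cite{MT} are $(i,j,k)=(-2m,-2n,k)$.

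A trigraded algebra $\Gamma$ acts on bigraded algebras by $\fO_\Gamma(\Sigma)^i=\bigoplus_j\Gamma^{ij}\otimes\Sigma^j$. Here $k$-degrees add, and the product is that of the super tensor product for the $k$-grading. The variable $z$ below has degree $(j,k)=(1,0)$.

\begin{thm}\label{main}
For all $p>2$ and $l>0$ there is an isomorphism of $k$-graded algebras
$$\hh_l\cong\fO_F\fO_{\bfR}^l(F[z,z^{-1}])=\bigoplus_{n_1,\dots,n_l}\bfR_{0,n_1}\otimes\bfR_{n_1,n_2}\otimes\cdots\otimes\bfR_{n_{l-1},n_l}.$$
\end{thm}

\begin{thm}\label{printed}
Let $\bfPi$ be the algebra of \cite[\S\S11--12]{MT}. The algebra $\fO_F\fO_{\bfPi}^l(F[z,z^{-1}])$ is isomorphic to $\hh_l$ for $l=1$, and has larger dimension than $\hh_l$ for all $l\geq2$. For $l=2$ the excess is $2(p-2)(p-1)^2$.
\end{thm}

\section{Guidebook.}

Section \ref{standard} fixes notation, and Section \ref{gl2} recalls the blocks and the algebra $\bfc$ from which they are built. In Section \ref{reduction} we show that a block is derived equivalent to $\bfc\circ\cdots\circ\bfc$, where $\circ$ is an associative product involving neither tilting modules nor differentials. By associativity it is enough to compute $\HH(U\circ\bfc)$ in terms of $\HH(U)$.

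Cutting $\bfc$ by an idempotent gives a zigzag algebra $Z$, and turns $U\circ\bfc$ into the ordinary tensor product $U\otimes Z$. In Section \ref{bimodules} we use a four term exact sequence to measure what this cut loses. In Section \ref{zigzag} we check that $\HH(Z)=E$. In Section \ref{key} we deduce that, apart from one easily described summand, $\HH(U\circ\bfc)$ embeds in $\HH(U)\otimes E$, and we find the image. Both theorems are proved in Section \ref{final}.

\section{Some standard things.}\label{standard}

\subsection{Grading conventions.}
Algebras whose Hochschild cohomology we take are finite dimensional, and $X^*$ is the linear dual of $X$. The shift $\sh d$ raises internal degrees by $d$, and $[s]$ raises homological degrees by $s$. Internal degrees carry no signs.

We call a graded algebra or bimodule \emph{short} if it is concentrated in internal degrees $0$ and $1$. If $X$ is short, then so is $X^\vee:=X^*\sh1$. A Hochschild cochain has \emph{weight} $m$ if it lowers internal degree by $m$, and we record weights as subscripts. Thus $\HH(U)=\bigoplus_{m\geq-1}\HH(U)_m$ for a short algebra $U$. Hochschild homology is written $\HH_*$.

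\subsection{Hochschild complexes.}
Let $\BB(A)$ be the bar resolution of $A$ relative to a subalgebra $K$ spanned by orthogonal idempotents, and let $A^\en=A\otimes A^{\mathrm{op}}$. For bimodules $Y_0,\dots,Y_s$ put
$$C(A;Y_0,\dots,Y_s)=\BB(A)\otimes_{A^\en}\big(Y_0\otimes_A\BB(A)\otimes_AY_1\otimes_A\cdots\otimes_A\BB(A)\otimes_AY_s\big).$$
This complex computes $\HH_*(A,Y_0\Lo_A\cdots\Lo_AY_s)$. It is the total complex of a multisimplicial space, spanned by cyclic words with one letter from each $Y_t$ and any number of letters from $A$ in between. The Hochschild cochain complex with coefficients in $Y$ is the dual of $C(A;Y^*)$. We use four facts.

(H1) For an idempotent $e\in K$, the complex $C(eAe;eY_0e,\dots,eY_se)$ is a subcomplex of $C(A;Y_0,\dots,Y_s)$. Dually, restriction of cochains gives a map $\rho\colon\HH(A,Y)\to\HH(eAe,eYe)$, which commutes with cup products and connecting maps.

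(H2) The Eilenberg--Zilber theorem gives a natural quasi-isomorphism between $C(A\otimes A';Y_0\otimes Y_0',\dots,Y_s\otimes Y_s')$ and $C(A;Y_0,\dots,Y_s)\otimes C(A';Y_0',\dots,Y_s')$, compatible with the inclusions in (H1). For $s=0$ it gives the K\"unneth formula $\HH(A\otimes A',Y\otimes Y')=\HH(A,Y)\otimes\HH(A',Y')$. This respects connecting maps and, with the usual signs, cup products.

(H3) If $A$ is short and $A^1$ annihilates $Y$ on both sides, then
$$C(A;Y)\cong\bigoplus_{s\geq0}C(A^0;Y,\underbrace{A^1,\dots,A^1}_{s})[s]$$
(compare \cite[\S\S2--3]{CMRS}). Indeed, sort the words by the number and position of their letters from $A^1$. A face that multiplies two letters from $Y\cup A^1$ vanishes, and the other faces are those of the right hand side.

(H4) If $A'$ is the endomorphism algebra of a tilting complex for $A$, then $\HH(A)\cong\HH(A')$ as graded algebras \cite[Proposition 2.5]{R2}. For graded algebras and a graded tilting complex the same construction preserves weights.

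\section{Representations of $\GL_2(F)$.}\label{gl2}

Let $N$ be the algebra with a basis of orthogonal idempotents $e_1,\dots,e_p$ and elements $\eta_i\in e_iNe_{i+1}$ $(1\leq i<p)$, any two of the $\eta_i$ having product zero. The trivial extension $N\ltimes N^*$ is a short symmetric algebra, with $N^*$ in degree $1$. The dual basis $\omega_i=e_i^*$, $\xi_i=\eta_i^*$ satisfies $\eta_i\xi_i=\omega_i$ and $\xi_i\eta_i=\omega_{i+1}$. Put
$$\bfc=(N\ltimes N^*)/F\omega_p,\qquad e=1-e_p,\qquad Z=e\bfc e=eNe\ltimes(eNe)^*.$$
For $\bfc$ we always take $K=Fe\oplus Fe_p$.

The symmetric form identifies $\bfc^\vee$ with the ideal of $N\ltimes N^*$ spanned by all basis elements other than $e_p$. In particular $e\bfc^\vee e=Z^\vee=Z$. Mapping this ideal to $\bfc$ gives an exact sequence of graded bimodules
\begin{equation}\label{four}
0\to L\sh1\to\bfc^\vee\xrightarrow{\ \phi\ }\bfc\to L\to0,
\end{equation}
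where $L=\bfc/\bfc e\bfc$ is one dimensional. The map $\phi$ becomes bijective after multiplication by $e$ on either side.

Given an algebra $A$ and a bimodule $T$, let $M$ be the algebra of $p\times p$ matrices with entries from $A$ on the diagonal, entries from $T$ just above it, and zeros elsewhere. Two entries from $T$ have product zero. Let $1_1,\dots,1_p$ be the diagonal idempotents, and set
$$I=M^*/1_pM^*1_p,\qquad\mathcal C_p(A,T)=M\ltimes I.$$
For example, $\mathcal C_p(F,F)=\bfc$. We quote the following description of the blocks.

\begin{thm}[{\cite[\S3]{MT1}, \cite[Theorem 1]{MT2}}]\label{blocks}
There are quasi-hereditary algebras $A_l$ and tilting $A_l$-$A_l$-bimodules $T_l$, with $A_0=T_0=F$ and $A_l=\mathcal C_p(A_{l-1},T_{l-1})$, such that a block of polynomial representations of $\GL_2(F)$ with $p^l$ simple modules is equivalent to the category of $A_l$-modules.
\end{thm}

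All we need to know about $T_l$ is that $T_l\Lo_{A_l}-$ is a self-equivalence of the category of perfect complexes, as it is for any tilting bimodule.

\section{Reduction.}\label{reduction}

Let $U$ and $V$ be short algebras and $X$ a short $U$-bimodule. Define
$$X\circ V=(X^0\otimes V)\oplus(X^1\otimes V^\vee)\ \subseteq\ X\otimes(V\ltimes V^\vee).$$
Then $U\circ V$ is a subalgebra of $U\otimes(V\ltimes V^\vee)$, and $X\circ V$ is a bimodule over it. We grade both by the degree of the \emph{second} tensor factor, so they are again short. An ungraded algebra is regarded as concentrated in degree $0$.

\begin{lem}\label{assoc}
Up to graded isomorphism, the product $\circ$ is associative with unit $F$.
\end{lem}
\begin{proof}
The claim about $F$ is clear. By definition
$$(U\circ V)\circ W=\big(U^0\otimes(V\circ W)\big)\ltimes\big(U^1\otimes(V^\vee\circ W)\big),$$
so it suffices to identify the graded bimodules $V^\vee\circ W$ and $(V\circ W)^\vee$. Pair $f\otimes w$ with $v\otimes w'$ to give $f(v)\,(w,w')$, where $(\ ,\ )$ is the symmetric form of $W\ltimes W^\vee$. This pairing is invariant. It puts $(V^1)^*\otimes W$ in duality with $V^1\otimes W^\vee$, and $(V^0)^*\otimes W^\vee$ in duality with $V^0\otimes W$, matching degree $0$ with degree $1$.
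\end{proof}

\begin{lem}\label{tilt}
If $T$ is a tilting $A$-$A$-bimodule and $A'$ is derived equivalent to $A$, then $\mathcal C_p(A,T)$ is derived equivalent to $\bfc\circ A'$.
\end{lem}
\begin{proof}
Let $X$ be a tilting complex for $A$ with endomorphism algebra $A'$, acting on the right. Put $X_p=X$ and $X_i=T\Lo_AX_{i+1}$, so that each $X_i$ is a tilting complex with endomorphism algebra $A'$. Let $Y=\bigoplus_iY_i$, where $Y_i=M1_i\Lo_AX_i$. For any $M$-bimodule $S$, adjunction gives
\begin{equation}\label{adj}
\RHom_M(Y_i,S\Lo_MY_j)=\RHom_A(X_i,1_iS1_j\Lo_AX_j).
\end{equation}
For $S=M$ this is the regular bimodule $A'$ when $j\in\{i,i+1\}$, and is zero otherwise. So $Y$ has no self-extensions, and $\End(Y)=N\otimes A'$.

For $S=M^*$, Serre duality for perfect complexes shows that $\RHom_M(Y,M^*\Lo_MY)$ is the bimodule $(N\otimes A')^*$, in homological degree $0$. By \eqref{adj}, passing from $M^*$ to $I$ kills the component $i=j=p$ and changes no other. Hence $\RHom_M(Y,I\Lo_MY)=\bfc^1\otimes(A')^*$.

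The induced complex $(M\ltimes I)\Lo_MY$ is perfect, and it generates because each $X_i$ does. By adjunction it has no self-extensions, and its endomorphism algebra is graded with components $\bfc^0\otimes A'$ and $\bfc^1\otimes(A')^*$ in degrees $0$ and $1$. That algebra is $\bfc\circ A'$.
\end{proof}

Define $U_0=F$ and $U_l=U_{l-1}\circ\bfc$. Lemma \ref{assoc} gives $U_l\cong\bfc\circ U_{l-1}$. By Lemma \ref{tilt} and induction, $A_l$ is derived equivalent to $U_l$. Theorem \ref{blocks} and (H4) now yield the following.

\begin{prop}\label{reduce}
We have $\hh_l\cong\HH(U_l)$ as graded algebras.\qed
\end{prop}

\section{Hochschild homology of some bimodules.}\label{bimodules}

Let $D_q$ be the $q$-fold derived tensor power of $\bfc^\vee$ over $\bfc$, with $D_0=\bfc$. Put
$$W_q=\HH_*(\bfc,D_q),\qquad V=\HH_*(\bfc,L)=\Tor^{\bfc}_*(L,L).$$
Superscripts on these spaces denote internal degrees.

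\begin{lem}\label{basic}
\begin{enumerate}
\item The space $W_0=\HH_*(\bfc)$ has basis $e_1,\dots,e_p$, in homological and internal degree $0$.
\item For $0\leq d<p$ the space $V^d$ is one dimensional, in homological degree $2d$. Otherwise $V^d=0$.
\item We have $\HH_*(\bfc,L\Lo_\bfc D_q)\cong V\sh{pq}[(2p-2)q]$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $P_i=\bfc e_i$. Inspection of the bases gives an exact sequence of left modules, whose maps are right multiplications:
$$0\to P_p\sh p\xrightarrow{\xi}\cdots\xrightarrow{\xi}P_2\sh2\xrightarrow{\xi}P_1\sh1\xrightarrow{\omega_1}P_1\xrightarrow{\eta}\cdots\xrightarrow{\eta}P_{p-1}\xrightarrow{\eta}\bfc^\vee e_p\to0 .$$

(1) The ideals $\bfc(e_i+\dots+e_p)\bfc$ filter $\bfc$ with layers $\Delta_i\otimes\Delta_i'$. Here the left module $\Delta_i$ has basis $e_i,\eta_{i-1}$, and the right module $\Delta_i'$ has basis $e_i,\xi_{i-1}$ (only $e_1$ when $i=1$). Up to shift, the part $P_p\to\dots\to P_i$ of the sequence above resolves $\Delta_i$. As $\Delta_i'e_j=0$ for $j>i$, the space $\HH_*(\bfc,\Delta_i\otimes\Delta_i')=\Tor_*^\bfc(\Delta_i',\Delta_i)$ is spanned by $e_i$. This proves (1). Since the $\Delta_i$ have finite projective dimension, so do the simple modules, by induction on $i$. Hence $V$ is finite dimensional.

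(3) The module $\bfc^\vee e\cong\bfc e$ is projective, and $L\otimes_\bfc P_i=0$ for $i<p$. So the sequence shows that the homology of $L\Lo_\bfc\bfc^\vee$ is one dimensional, and is killed by $e$ on both sides. More precisely,
$$L\Lo_\bfc\bfc^\vee\cong L\sh p[2p-2].$$
Apply this $q$ times.

(2) Apply $L\Lo_\bfc-$ to \eqref{four}. The two middle terms have one dimensional homology, in internal degrees $p$ and $0$. Thus $V^0=F$, and $V^d\cong V^{d-1}[2]$ for $d\neq0,p$. Finite dimensionality forces $V^d=0$ for $d\geq p$.
\end{proof}

\begin{lem}\label{range}
Let each of $Y_0,\dots,Y_s$ be $\bfc$ or $\bfc^\vee$, and suppose that exactly $q\geq1$ of them are $\bfc^\vee$, so that $C(\bfc;Y_0,\dots,Y_s)$ computes $W_q$.
\begin{enumerate}
\item We have $W_q^d=0$ for $d>pq$. The space $W_q^{pq}$ is one dimensional, in homological degree $(2p-2)q$.
\item The inclusion $C(Z;Z,\dots,Z)\subseteq C(\bfc;Y_0,\dots,Y_s)$ is a quasi-isomorphism in internal degrees $d<pq$.
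\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply $\HH_*(\bfc,-\Lo_\bfc D_{q-1})$ to the terms of \eqref{four}. With $t=(2p-2)(q-1)$, we obtain
\begin{equation}\label{terms}
V\sh{p(q-1)+1}[t],\qquad W_q,\qquad W_{q-1},\qquad V\sh{p(q-1)}[t].
\end{equation}
By Lemma \ref{basic} and induction on $q$, the last two vanish in internal degrees $d\geq pq$. In those degrees the first two are therefore isomorphic, and Lemma \ref{basic}(2) gives the claim.

(2) Let $D=Y_0\otimes_\bfc\BB(\bfc)\otimes_\bfc\cdots\otimes_\bfc Y_s\simeq D_q$, and let $D'\subseteq eDe$ be the corresponding complex for $Z$. Since $\phi$ identifies $e\bfc^\vee$ with $e\bfc$, we may replace the factors of $eDe$ by $\bfc$, one at a time from the left. This gives a quasi-isomorphism $eDe\to Z$. Its restriction to $D'$ is the multiplication map, also a quasi-isomorphism. So $D'\to eDe$ is one too.

It remains to consider the inclusion of $\BB(Z)\otimes_{Z^\en}eDe$ in $\BB(\bfc)\otimes_{\bfc^\en}D$. Its cokernel is $Q\otimes_{\bfc^\en}D$, where
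$$Q=\BB(\bfc)\big/\big(\bfc e\otimes_Z\BB(Z)\otimes_Ze\bfc\big)$$
is a complex of projective bimodules in non-negative homological and internal degrees. After multiplication by $e$ on the left, numerator and denominator both resolve $e\bfc$. So $eQ$ is acyclic, and likewise $Qe$. The homology of $Q$ is therefore a sum of shifts of $L\sh d$ with $d\geq0$. By Lemma \ref{basic}(3), the homology of $Q\otimes_{\bfc^\en}D$ lies in internal degrees at least $pq$.
\end{proof}

\section{The algebra $E$.}\label{zigzag}

We grade $E\subset\bfR$ by $n$ and $k$. The next lemma is known \cite{EH,SW,EL}. We include a proof to fix the weights.

\begin{lem}\label{E}
There is an algebra isomorphism $\HH(Z)\cong E$ under which weight is $n$ and cohomological degree is $k$.
\end{lem}
\begin{proof}
Suitable shifts of the simple $eNe$-modules sum to a tilting complex. Its endomorphism algebra $H$ is the path algebra of a linearly oriented quiver with $p-1$ vertices. Inducing this complex to $Z=eNe\ltimes(eNe)^*$ gives a graded tilting complex with endomorphism algebra $H\ltimes H^*$, as in Lemma \ref{tilt} or \cite[Theorem 3.1]{R1}. By (H4) we may replace $Z$ by $H\ltimes H^*$.

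This is the path algebra of an oriented cycle with $p-1$ vertices, modulo paths of length $p$, with one arrow in degree $1$ and the others in degree $0$. A path of degree $d$ from $i$ to $j$ has length $(p-1)d+j-i$. So a cochain relative to the vertices has weight $n$ exactly when it lowers length by $(p-1)n$. The algebra is also the skew group algebra $\Gamma\rtimes G$, where $\Gamma=F[x]/(x^p)$ and $G=\mathbb F_p^\times$ acts by scaling $x$. Length is then the degree in $x$. As $|G|$ is invertible in $F$, its Hochschild cohomology is the algebra of $G$-invariants in the $G$-graded algebra $\bigoplus_{g\in G}\HH(\Gamma,\Gamma g)$ (see \cite{Wi}).

The periodic resolution of $\Gamma$ computes $\HH(\Gamma,\Gamma g)$ from the complex
$$\Gamma\xrightarrow{(1-g)x}\Gamma\xrightarrow{(1+g+\dots+g^{p-1})x^{p-1}}\Gamma\xrightarrow{(1-g)x}\cdots .$$
For $g=1$ all maps vanish, and $\HH(\Gamma)=F[x,\partial,y]/(x^p,\partial^2)$. Here $\partial=d/dx$ has degree $1$ and squares to zero because $p$ is odd, and $y$ is the periodicity class in degree $2$. The monomial $x^a\partial^\epsilon y^b$ lowers length by $pb+\epsilon-a$. It is invariant exactly when $p-1$ divides this number, and then has weight $r+b$.

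For $g\neq1$ we have $1+g+\dots+g^{p-1}=1$. The only cohomology is then spanned by $x^{p-1}g$, which is invariant of degree $0$ and weight $-1$. These $p-2$ classes are the $s_i$. Their products with basis elements other than $1$ vanish by degree or by weight.
\end{proof}

Let $\pi\colon\bfR\to E$ be the algebra map which fixes $E$ and sends $u$ to $1$ and $s_0$ to $0$. For $m\geq0$ put
$$\nu_m=p(m+1)-1,\qquad w_m=x^{p-1}y^{(p-1)(m+1)}\in E_{\nu_m}.$$
The map $\pi$ is injective on $\bfR_m$ for $m\geq0$, and its image is spanned by the $s_i$ and the monomials with $r\leq m$. A monomial has weight $n=pr+a-\epsilon$, with $-1\leq a-\epsilon\leq p-1$. It follows that
\begin{equation}\label{image}
\pi(\bfR_m)=Fw_m\oplus\bigoplus_{n<\nu_m}E_n\qquad(m\geq0).
\end{equation}

By Lemma \ref{basic}(1), the space $\HH(\bfc,\bfc^\vee)=\HH_*(\bfc)^*$ has basis $\omega_1,\dots,\omega_p$, in degree $0$ and weight $-1$. Restriction to $Z$ kills $\omega_p$, and takes the other $\omega_i$ to a basis of $E_{-1}$. Since $\bfR_{-1}=E_{-1}\oplus Fs_0$, we may identify
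\begin{equation}\label{minus}
\HH(\bfc,\bfc^\vee)=\bfR_{-1},\qquad\omega_p=s_0,
\end{equation}
in such a way that restriction is $\pi$.

\section{The algebra $\HH(U\circ\bfc)$.}\label{key}

\begin{prop}\label{step}
For every short algebra $U$ there is an isomorphism of graded algebras
$$\HH(U\circ\bfc)\cong\bigoplus_{m\geq-1}\HH(U)_m\otimes\bfR_m,$$
under which the weight on the left is the $n$-grading of $\bfR$.
\end{prop}
\begin{proof}
Put $B=U\circ\bfc$. It has a first grading coming from $U$, with components $B^0=U^0\otimes\bfc$ and $B^1=U^1\otimes\bfc^\vee$, and a second grading coming from $\bfc$ and $\bfc^\vee$. Cochains accordingly have a biweight $(m,n)$.

Let $X$ be any of the three $U$-bimodules in the sequence $0\to U^1\to U\to U^0\to0$. Applying $-\circ\bfc$ gives the exact sequence $0\to B^1\to B\to B^0\to0$. Since $e\bfc e=e\bfc^\vee e=Z$, we have $eBe=U\otimes Z$ and $e(X\circ\bfc)e=X\otimes Z$. Restriction is thus a map
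$$\rho_X\colon\HH(B,X\circ\bfc)_{m,n}\to\HH(U,X)_m\otimes E_n .$$
These maps commute with cup products and with the long exact sequences in $X$. In Steps 1 and 2 we fix $m\geq0$.

\emph{Step 1: second weight different from $\nu_m$.}
Write $\bfc_0=\bfc$ and $\bfc_1=\bfc^\vee$, and let $X=U^\delta$ with $\delta\in\{0,1\}$. Then $X\circ\bfc=X\otimes\bfc_\delta$ has dual $X^*\otimes\bfc_{1-\delta}\sh{-1}$. A cochain of first weight $m$ has exactly $s=m+\delta$ inputs from $B^1$. By (H3) and (H2), the complex of these cochains is quasi-isomorphic to the graded dual of
$$C(U^0;X^*,\underbrace{U^1,\dots,U^1}_s)[s]\ \otimes\ C(\bfc;\bfc_{1-\delta},\underbrace{\bfc^\vee,\dots,\bfc^\vee}_s)\sh{-1}.$$
Moreover $\rho_X$ is dual to the inclusion of $C(Z;Z,\dots,Z)$ in the second factor. By (H3), the dual of the first factor computes $\HH(U,X)_m$. The second factor contains $m+1$ copies of $\bfc^\vee$, and second weight $n$ corresponds to internal degree $n+1$ in $W_{m+1}$. Lemma \ref{range} with $q=m+1$ therefore gives:
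\begin{enumerate}
\item[(a)] $\rho_X$ is bijective in biweight $(m,n)$ for $n<\nu_m$;
\item[(b)] $\HH(B,X\circ\bfc)_{m,n}=0$ for $n>\nu_m$;
\item[(c)] $\HH(B,X\circ\bfc)_{m,\nu_m}$ and $\HH(U,X)_m\otimes w_m$ have the same finite dimension in each cohomological degree.
\end{enumerate}
By the five lemma, (a) and (b) also hold for $X=U$.

\emph{Step 2: second weight $\nu_m$.}
The element $xy\in E$ has weight $1$, and $1<p-1=\nu_0$ because $p>2$. By (a) there is a class $\zeta\in\HH^2(B)_{0,1}$ restricting to $1\otimes xy$. Factor $w_m=v\cdot xy$, where $v=x^{p-2}y^{(p-1)(m+1)-1}$ has weight $\nu_m-1$. Using (a) again, define for each of the three bimodules
$$\sigma_X\colon\HH(U,X)_m\to\HH(B,X\circ\bfc)_{m,\nu_m},\qquad\alpha\mapsto\rho_X^{-1}(\alpha\otimes v)\cup\zeta .$$
These maps commute with the long exact sequences, and $\rho_X\sigma_X(\alpha)=\alpha\otimes w_m$. So they are injective. By (c) they are bijective for $X=U^0$ and $X=U^1$, and by the five lemma $\sigma_U$ is bijective as well.

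Together with (a), (b) and \eqref{image}, this shows that for $m\geq0$ the map $\rho=\rho_U$ is injective in first weight $m$, with image $\HH(U)_m\otimes\pi(\bfR_m)$. Taking $U=F$, we see in particular that $\rho$ identifies the algebra $\HH(\bfc)$ with $\pi(\bfR_0)\cong\bfR_0$.

\emph{Step 3: first weight $-1$.}
A cochain of first weight $-1$ has all its inputs in $B^0$ and its values in $B^1$. By (H2) and \eqref{minus}, the classes of this weight form the space
$$\HH(B^0,B^1)=\HH(U^0,U^1)\otimes\HH(\bfc,\bfc^\vee)=\HH(U)_{-1}\otimes\bfR_{-1},$$
on which $\rho$ is $1\otimes\pi$. Combining this with Step 2, we obtain a linear isomorphism
$$\Phi\colon\HH(B)\to\bigoplus_{m\geq-1}\HH(U)_m\otimes\bfR_m,\qquad(1\otimes\pi)\Phi=\rho,$$
which preserves all gradings.

\emph{Step 4: products.}
The maps $\rho$ and $\pi$ are multiplicative, and $\pi$ is injective on $\bfR_m$ for $m\geq0$. So $\Phi$ respects every product whose first weight is non-negative. Products of first weight $-2$ vanish on both sides. By super-commutativity, only the left action of first weight $0$ on first weight $-1$ remains.

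A class of first weight $0$ acts on $\HH(B^0,B^1)$ through its restriction to $B^0$, that is, through a map
$$\lambda_B\colon\textstyle\bigoplus_n\HH(B)_{0,n}\to\HH(B^0)=\HH(U^0)\otimes\bfR_0 .$$
Define $\lambda_U\colon\HH(U)_0\to\HH(U^0)$ in the same way. Restriction to $B^0$ commutes with cutting by $e$, and $\pi$ is injective on $\bfR_0$. Hence $\lambda_B=(\lambda_U\otimes1)\Phi$.

By (H2), it now suffices to show that the cup product action of $\HH(\bfc)$ on $\HH(\bfc,\bfc^\vee)$ agrees with the action of $\bfR_0$ on $\bfR_{-1}$. The module lies in the single bidegree $(n,k)=(-1,0)$. So in both cases only the part of $\bfR_0$ in bidegree $(0,0)$ can act nontrivially, and that part is $F\cdot1$.
\end{proof}

\section{A monomial basis.}\label{final}

\subsection{The algebras $\hh_l$.}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $\HH(U_0)=F$ lies in weight $0$. Applying Proposition \ref{step} $l$ times gives
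$$\HH(U_l)\cong\bigoplus_{n_1,\dots,n_l}\bfR_{0,n_1}\otimes\bfR_{n_1,n_2}\otimes\cdots\otimes\bfR_{n_{l-1},n_l},$$
with weight $n_l$ on the summand shown. Now use Proposition \ref{reduce}.
\end{proof}

\begin{cor}
The algebra $\hh_l$ is finite dimensional. It has a basis of tensors $b_1\otimes\dots\otimes b_l$ of basis elements of $\bfR$, subject to $m(b_1)=0$ and $m(b_{t+1})=n(b_t)$. The product is
$$(b_1\otimes\dots\otimes b_l)(b_1'\otimes\dots\otimes b_l')=(-1)^{\sum_{s>t}k(b_s)k(b_t')}\,b_1b_1'\otimes\dots\otimes b_lb_l',$$
which up to sign is a basis element or zero. Applying the augmentation $\bfR\to F$ to the first factor gives a surjection of algebras $\hh_l\to\hh_{l-1}$.\qed
\end{cor}

\subsection{Comparison with $\bfPi$.}

\begin{proof}[Proof of Theorem \ref{printed}]
Write $\bfPi_{m,n}$ for the component of $\bfPi$ with $(i,j)=(-2m,-2n)$. We read off dimensions from the basis in \cite[\S12]{MT}. The part with $i=2$ has dimension $p$ and lies in $n=-1$, as does $\bfR_{-1}$. For $m\geq0$, the part with $i=-2m$ is
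$$\chi\sh{-2mp}\oplus\bigoplus_{t=0}^{m-1}\big(\overline\chi\oplus\overline\chi^*\sh{4-2p}\big)\sh{-2tp},$$
in the notation of \cite{MT}. The shifts here are in $j$, so $\sh{-2tp}$ adds $tp$ to $n$. The dimensions of the constituents are as follows.
$$\begin{array}{c|ccc}
 & n=-1 & 0\leq n\leq p-2 & n=p-1\\ \hline
\chi & p-1 & 2 & 1\\
\overline\chi\oplus\overline\chi^*\sh{4-2p} & p-1 & 2 & p-1
\end{array}$$
All these $j$-degrees are even and at most $2$, so no other part of $\bfPi$ enters $\fO_F\fO_{\bfPi}^l(F[z,z^{-1}])$.

On the other hand, $\dim E_{-1}=p-1$. For $n\geq0$ we have $\dim E_n=2$, since $n=pr+a-\epsilon$ has one solution for each $\epsilon$. By \eqref{image}, for $m\geq0$ the space $\bfR_{m,n}$ has dimension $p-1$ if $n=-1$, dimension $2$ if $0\leq n<\nu_m$, dimension $1$ if $n=\nu_m$, and is otherwise zero. Comparing, we find
$$\dim\bfPi_{m,n}-\dim\bfR_{m,n}=\begin{cases}2(p-2)&\text{if $n=tp-1$ with $1\leq t\leq m$,}\\0&\text{otherwise.}\end{cases}$$
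So every summand in Theorem \ref{main} is at least as large for $\bfPi$ as for $\bfR$. For $l\geq2$, the summand $(n_1,\dots,n_l)=(1,p-1,0,\dots,0)$ is strictly larger. For $l=2$ the total excess is
$$2(p-2)\sum_{m=1}^{p-1}m\dim\bfR_{0,m}=2(p-2)(p-1)^2 .$$
For $l=1$ the printed algebra is $\chi$. This is isomorphic to $\bfR_0$: the generators $z$ and $\kappa$ of \cite{MT} correspond to $xy$ and $x\partial$, and the part with $j=2$ corresponds to $E_{-1}u$.
\end{proof}

For $p=3$, the spaces $\bfR_{-1},\bfR_0,\bfR_1,\bfR_2$ have dimensions $3,7,13,19$, and their counterparts in $\bfPi$ have dimensions $3,7,15,23$. They occur for $l=2$ with multiplicities $2,2,2,1$. This gives the numbers $65$ and $73$ of the introduction.

\begin{rk}
The proof of \cite[Theorem 6]{MT} asserts that the spectral sequence of a certain double complex has no differentials after $d_1$. This is not automatic. It is the step that allows \cite[Lemma 15]{MT} to replace a complex of bimodules by its homology before taking Hochschild cohomology.

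The resulting discrepancy can be seen from Section \ref{bimodules} alone. The tensor square of the tilting bimodule of $\bfc$ is $\bfc^*$. So by that lemma the part of $\bfPi$ with $i=-2$, which has dimension $7p-6$, would be $\Ext_{\bfc^\en}(\bfc^*,\bfc)=W_2^*$. But $W_1^*=\HH(\bfc)$ has dimension $3p-2$, here and in \cite{MT}, and \eqref{terms} gives
$$\dim W_2\leq\dim W_1+2\dim V=5p-2<7p-6 .$$
In general, Lemma \ref{range} together with \eqref{image} and \eqref{minus} identifies $\bfR_m$ with $W_{m+1}^*$ as a vector space. Thus $\bfR$ consists of the Hochschild cohomology groups that the relevant part of $\bfPi$ was meant to describe.
\end{rk}

\end{document}
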